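\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Intersections and displacement energy of arbitrary Lagrangian immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We estimate the number of intersections of an arbitrary closed Lagrangian immersion with its short exact deformations by the Betti numbers plus a contribution of the double points, and deduce a sharp inequality between displacement energy and curvature. The proofs combine the continuation argument of Chekanov and Oh with an energy threshold defined by holomorphic half-planes, which requires neither exactness nor any condition on the self-intersections.
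\end{abstract}

\section{\bf Introduction}

Throughout, $(M,\omega)$ is a connected, geometrically bounded symplectic manifold of dimension $2n>0$. Thus we are given an almost complex structure $J_\infty$ and a complete metric, of bounded sectional curvature and positive injectivity radius, for which $\omega$ is bounded and $\omega(\xi,J_\infty\xi)\geq C^{-1}|\xi|^2$. Closed manifolds and manifolds with convex end are of this kind. We write $\cJ$ for the set of $\omega$-tame almost complex structures equal to $J_\infty$ outside a compact set. Paths in $\cJ$ are smooth and equal $J_\infty$ outside a common compact set.

Let $L$ be a closed $n$-manifold, $\iota:L\to M$ any Lagrangian immersion, and $J\in\cJ$. Put $\HH:=\{\tau+it:t\geq0\}$ and $Z:=\R\times[0,1]$. A {\it half-plane} is a pair of smooth maps $v:\HH\to M$ and $\bar v:\R\to L$ such that $v$ is $J$-holomorphic, $v|_{\R}=\iota\circ\bar v$, and the area $\int v^*\omega$ is finite. A {\it strip} is defined likewise, with $Z$ and $\partial Z$ in place of $\HH$ and $\R$. No condition is imposed at infinity. We set
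\[
\hbar(\iota,J):=\inf\left\{\int v^*\omega:
\begin{array}{l}
v\mbox{ is a non-constant half-plane or}\\
\mbox{a non-constant $J$-holomorphic sphere}
\end{array}\right\},
\]
where $\inf\emptyset=\infty$. For two Lagrangian immersions $\iota,\iota'$ of $L$, put
\[
I(\iota,\iota'):=\{(y,y')\in L\times L:\iota(y)=\iota'(y')\}.
\]
A {\it transverse double point} of $\iota$ is an ordered pair $c=(y,y')\in I(\iota,\iota)$ with $\iota_*T_yL\cap\iota_*T_{y'}L=0$. Let $\hbar_c(\iota,J)$ be the infimum of the areas of the non-constant strips $(u,\bar u)$ that converge to $c$ at one end, meaning that $u(\tau,\cdot)\to\iota(y)$ and $(\bar u(\tau,0),\bar u(\tau,1))\to c$. Both $\hbar$ and $\hbar_c$ are always positive (Proposition \ref{pro:hbar}).

An {\it exact regular homotopy} is a smooth family of Lagrangian immersions $\iota_s:L\to M$, $s\in[0,1]$, with a smooth family of functions $h_s:L\to\R$ such that $\omega(\partial_s\iota_s,\iota_{s*}\,\cdot\,)=dh_s$. Self-intersections may appear and disappear along it. Its {\it length} is
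\[
\ell:=\int_0^1\left(\max_Lh_s-\min_Lh_s\right)ds.
\]

Write $b(L):=\sum_k\dim H_k(L;\Z_2)$. The main result reads as follows.

\begin{thm}\label{thm:main}
Let $\{\iota_s\}$ be an exact regular homotopy of length $\ell$ and $\{J_s\}$ a path in $\cJ$, with $\ell<\hbar(\iota_s,J_s)$ for all $s$. If $\iota_0$ is transverse to $\iota_1$, then
\begin{equation}\label{eq:main1}
\sharp I(\iota_0,\iota_1)\geq b(L)+\sharp\left\{\mbox{transverse double points $c$ of $\iota_0$}:\hbar_c(\iota_0,J_0)>\ell\right\}.
\end{equation}
If moreover $L$ is oriented and $n$ is even, then also
\begin{equation}\label{eq:main2}
\sharp I(\iota_0,\iota_1)\geq b(L)+\left|\chi(L)-(-1)^{n/2}\,\iota_{0*}[L]\cdot\iota_{0*}[L]\right|,
\end{equation}
where $M$ is oriented by $\omega^n$.
\end{thm}

For non-transverse intersections we need the periods of $\iota$. A {\it disc} is a smooth map $v:D^2\to M$ with a lift $\partial D^2\to L$ of its boundary values. A {\it teardrop} is such a map with a lift $\bar v:[0,1]\to L$ of the loop $v(e^{2\pi i\theta})$ satisfying $\bar v(0)\neq\bar v(1)$. Neither is required to be holomorphic. Let $\Sigma(\iota)$ be the infimum of the positive areas of discs, and $\sigma(\iota)$ the infimum of the positive areas of discs and teardrops. The immersion is {\it exact} if all discs have area zero. Let $\mathrm{cl}(L)$ be the largest number of positive-degree classes in $H^*(L;\Z_2)$ with non-zero product.

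\begin{thm}\label{thm:cup}
If $\ell<\hbar(\iota_s,J_s)$ for all $s$ and $\ell<\Sigma(\iota_0)$, then, without any transversality assumption,
\[
\sharp I(\iota_0,\iota_1)\geq\mathrm{cl}(L)+1.
\]
\end{thm}

Let $H:[0,1]\times M\to\R$ be compactly supported, with flow $\varphi^H_s$ given by $dH=\omega(X_H,\cdot)$ and Hofer norm $\|H\|=\int_0^1(\max H_s-\min H_s)\,ds$. The {\it displacement energy} $e(A)$ of $A\subset M$ is the infimum of $\|H\|$ over all $H$ with $A\cap\varphi^H_1(A)=\emptyset$. The family $\iota_s=\varphi^H_s\circ\iota$ is an exact regular homotopy of length at most $\|H\|$, and $\hbar(\iota_s,(\varphi^H_s)_*J)$ does not depend on $s$. Disjoint immersions are transverse, so we get:

\begin{cor}\label{cor:ham}
For $\iota_s=\varphi^H_s\circ\iota$ and $J_0=J$, the hypothesis on $\hbar$ in Theorems \ref{thm:main} and \ref{thm:cup} can be replaced by $\|H\|<\hbar(\iota,J)$. In particular, every Lagrangian immersion of a closed manifold satisfies
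\[
e(\iota(L))\geq\hbar(\iota,J)>0.
\]
\end{cor}

The threshold admits a sharp estimate in terms of curvature alone.

\begin{thm}\label{thm:curv}
Suppose that $J\in\cJ$ makes $(M,\omega)$ a K\"ahler manifold of non-positive holomorphic sectional curvature, for instance $M=\C^n$. Let $\kappa$ be the maximum of $|\mathrm{II}(\xi,\xi)|$ over unit vectors $\xi$, where $\mathrm{II}$ is the second fundamental form of $\iota$. Then
\[
e(\iota(L))\geq\hbar(\iota,J)\geq\frac{\pi}{\kappa^2}.
\]
\end{thm}

Equality holds for every product of round circles in $\C^n$: if $r$ is the smallest radius, then $\kappa=1/r$ and $e\leq\pi r^2$. The bound does not involve $n$, the volume of $L$, or the distance between different sheets, and it seems to be new even for embeddings. It is a symplectic counterpart of the theorem of Pestov and Ionin \cite{pi} that a simple closed plane curve of curvature at most $1$ encloses a unit disc.

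We now compare with earlier work. For embeddings and Hamiltonian isotopies, Theorem \ref{thm:main} is Chekanov's theorem \cite{ch2}, which grew out of \cite{po} and \cite{ch1}; Oh \cite{oh} gave a shorter proof of the resulting bound on $e$. In that setting Theorem \ref{thm:cup} is essentially due to Liu \cite{liu}. For immersions, Akaho \cite{ak2} proved:

\begin{thm}[Akaho]\label{thm:ak}
Let $M$ be closed or have convex end, and let $\iota$ be exact with transverse self-intersections. If $\|H\|<\sigma(\iota)$ and $\iota$ is transverse to $\varphi^H_1\circ\iota$, then $\sharp I(\iota,\varphi^H_1\circ\iota)\geq b(L)$.
\end{thm}

Asano and Ike \cite{ai} used sheaves to go further in cotangent bundles. We quote their result for a closed base.

\begin{thm}[Asano--Ike]\label{thm:ai}
Let $M$ be a cotangent bundle. Assume that the areas of the discs of $\iota$ form a discrete group and that no teardrop has area zero. Then $\sharp I(\iota,\varphi^H_1\circ\iota)$ is at least $b(L)$ if $\|H\|<\sigma(\iota)$ and the intersection is transverse, and at least $\mathrm{cl}(L)+1$ if $\|H\|<\min\{\sigma(\iota),\Sigma(\iota)/2\}$.
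\end{thm}

We shall see that $\hbar(\iota,J)\geq\sigma(\iota)$, and clearly $\Sigma(\iota)\geq\sigma(\iota)$. So Corollary \ref{cor:ham} contains both theorems, drops their hypotheses on $\iota$, and removes the factor $1/2$. It is stronger even under the hypotheses of Theorem \ref{thm:ak}, in two ways.
\begin{itemize}
\item The threshold can be much larger. A plane curve forming a chain of four alternately oriented lobes of areas $1,1-\varepsilon,1-\varepsilon,1$ is exact and has $\sigma=\varepsilon$. Its curvature can be kept bounded as $\varepsilon\to0$, and then $\hbar$ stays away from zero.
\item The count can be larger. For an oriented surface of genus $g\geq1$ in $\C^2$, \eqref{eq:main2} gives $4g$ intersections in place of $2g+2$.
\end{itemize}
There are refinements in other directions that we do not recover. Kislev and Shelukhin \cite{ks} replace the Hofer norm by the spectral norm for embeddings in closed weakly monotone manifolds. Bounding cochains \cite{fooo}, \cite{aj} and augmentations \cite{drs}, when they exist, can give estimates beyond $\hbar$.

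Finally, consider the Whitney immersion
\[
w:S^n=\{(x,y)\in\R^n\times\R:|x|^2+y^2=1\}\to\C^n,\qquad w(x,y)=(1+iy)x.
\]
Akaho \cite{ak2} found $e=2\sigma$ for $n=1$, and remarked that he knew no non-trivial case of equality in $\sigma\leq e$. Higher dimensions supply one, and show that neither the threshold nor the count in \eqref{eq:main1} can be raised in general.

\begin{pro}\label{pro:whitney}
Let $n\geq2$. Then $e(w(S^n))=\sigma(w)=2/3$. If $\|H\|<2/3$ and $w$ is transverse to $\varphi^H_1\circ w$, they have at least four intersections, and exactly four occur for suitable $H$ of arbitrarily small norm.
\end{pro}

Our method rests on that of Chekanov and Oh. Closing up an end of the strip is the idea of the Lagrangian Piunikhin--Salamon--Schwarz maps \cite{al}. Double points were first counted in \cite{ak1}, under an asphericity assumption, and the condition $\hbar_c>\ell$ is modelled on the isolated intersections of \cite{cgg}. What allows arbitrary self-intersections is that we never construct a Floer complex of $\iota_0$ with itself, and never need to know how a bubble behaves at infinity.

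\section{\bf Holomorphic half-planes for Lagrangian immersions}

Fix a compact set $K\subset M$ whose interior contains all the Lagrangians under consideration. Outside $K$, all almost complex structures will equal $J_\infty$ and all perturbation terms will vanish. Put $\Gamma_r:=\{z\in\HH:|z|=r\}$.

\begin{lem}\label{lem:short}
For every half-plane $v$ there are $r_j\in[2^j,2^{j+1}]$ such that the length of $v(\Gamma_{r_j})$ tends to $0$. For every $E$, one compact set contains all half-planes of area at most $E$ and all spheres of area at most $E$ that meet $K$.
\end{lem}

\begin{proof}
If $l(r)$ is the length of $v(\Gamma_r)$, the Cauchy--Schwarz inequality gives
\[
\int_{2^j}^{2^{j+1}}l(r)^2\,\frac{dr}{r}\leq\pi\int_{2^j\leq|z|\leq2^{j+1}}|dv|^2\longrightarrow0.
\]
This proves the first claim. Let $K_1$ be the closed unit neighborhood of $K$. Consider a compact connected curve that meets $K_1$, has boundary in $K_1$, and is $J_\infty$-holomorphic of area at most $E$ outside $K_1$. By monotonicity \cite{sik}, it stays within a distance of $K_1$ that depends only on $E$. Apply this to the spheres, and to the restrictions of $v$ to $\{|z|\leq r_j\}$ for large $j$.
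\end{proof}

The same confinement holds for strips, and for the perturbed strips of Section 3, because finite energy provides short segments $u(\{\tau_j\}\times[0,1])$ with $\tau_j\to\pm\infty$.

Let $U\subset\HH$ be relatively open. Given smooth families of tame structures $J_z$ and vector fields $X_z$ ($z\in U$), and of Lagrangian immersions $\iota_\tau$ ($\tau\in U\cap\R$), consider
\begin{equation}\label{eq:local}
\partial_\tau u+J_z(u)\bigl(\partial_tu-X_z(u)\bigr)=0,\qquad u(\tau)=\iota_\tau(\bar u(\tau)),
\end{equation}
with energy $E(u):=\int\omega(\partial_\tau u,J_z\partial_\tau u)\,d\tau dt$.

\begin{lem}\label{lem:bubble}
Let $(u_k,\bar u_k)$ solve \eqref{eq:local} for data converging in $C^\infty_{\rm loc}$. Assume that the images lie in a fixed compact set and that $\limsup E(u_k)\leq E<\infty$.
\begin{itemize}
\item[(1)] If $|du_k|$ is locally uniformly bounded, a subsequence of $(u_k,\bar u_k)$ converges in $C^\infty_{\rm loc}$.
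\item[(2)] If $|du_k(z_k)|\to\infty$ and $z_k\to z\in U$, then for the limit data there is a non-constant $J_z$-holomorphic sphere of area at most $E$, or $z\in\R$ and there is a non-constant half-plane for $(\iota_z,J_z)$ of area at most $E$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The $\iota_\tau$ are immersions of a compact manifold, so differentiating the boundary condition gives $|\partial_\tau\bar u_k|\leq C(|\partial_\tau u_k|+1)$ locally. Hence a subsequence of the pairs $(u_k,\bar u_k)$ converges in $C^0_{\rm loc}$. Near a given boundary point, the $\bar u_k$ then take values in one small ball $B\subset L$ which the $\iota_\tau$ embed. There the graph of $u_k$ is a pseudoholomorphic curve in $\C\times M$ with boundary on the {\it embedded} totally real submanifold $\{(\tau,\iota_\tau(y)):y\in B\}$, and these submanifolds converge with $k$. Elliptic bootstrapping \cite[Theorem B.4.2]{ms} applies. The other sheets of the immersion play no role.

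(2) By Hofer's lemma \cite[Lemma 4.6.4]{ms} we may move the $z_k$ and find $\varepsilon_k\to0$ such that $c_k:=|du_k(z_k)|$ satisfies $\varepsilon_kc_k\to\infty$, and $|du_k|\leq2c_k$ within distance $\varepsilon_k$ of $z_k$. After passing to a subsequence, rescale by $c_k$ about $z_k$ if $c_k\,{\rm Im}\,z_k\to\infty$, and about ${\rm Re}\,z_k$ if $c_k\,{\rm Im}\,z_k$ is bounded. The rescaled data converge to the constant data at $z$, with zero vector field. By (1) we obtain a non-constant plane or half-plane of area at most $E$. A plane extends to a sphere by removal of singularities.
\end{proof}

Call $(u(\tau,\cdot),\bar u(\tau,0),\bar u(\tau,1))$ the {\it slice} of a strip at $\tau$. We regard an intersection point as a constant slice, and measure distances between slices in $C^0$. Only two embedded sheets matter near a transverse intersection point $x$, so the following standard fact applies \cite{fl2}, \cite{rs}.
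\begin{itemize}
\item[(E)] For all small $r>0$, a holomorphic half-strip of finite energy whose slices stay within distance $r$ of $x$ converges to $x$ exponentially, with all derivatives. The decay is uniform under an energy bound.
\end{itemize}

\begin{pro}\label{pro:hbar}
\begin{itemize}
\item[(1)] $\hbar(\iota,J)$ is positive, and lower semicontinuous in the $C^\infty$ topology on pairs $(\iota,J)$ with $J=J_\infty$ outside $K$.
\item[(2)] $\hbar(\iota,J)\geq\sigma(\iota)$.
\item[(3)] $\hbar_c(\iota,J)>0$ for every transverse double point $c$.
\end{itemize}
\end{pro}

\begin{proof}
(1) Let $(\iota^k,J^k)\to(\iota,J)$, and let $v_k$ be non-constant spheres or half-planes for $(\iota^k,J^k)$ whose areas tend to $E<\infty$. We must show that $E>0$ and $E\geq\hbar(\iota,J)$. A sphere missing $K$ is $J$-holomorphic, and monotonicity bounds its area below by a positive constant. So we may assume that no $v_k$ is of this kind, and Lemma \ref{lem:short} applies. Composing with translations and dilations of the domain, we arrange that $|dv_k(z_k)|\to\infty$ with $z_k\to0$. Lemma \ref{lem:bubble}(2) now gives a non-constant sphere or half-plane for $(\iota,J)$ of area at most $E$.

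(2) Joining a sphere to $\iota(L)$ by a path gives a disc of the same area. For a half-plane, take $r_j$ as in Lemma \ref{lem:short}. Along a subsequence, $(\bar v(-r_j),\bar v(r_j))$ converges to some $(y,y')\in I(\iota,\iota)$. The arc $v(\Gamma_{r_j})$ and short paths in $L$ to $y$ and $y'$ form a short loop. Filling it closes up $v|_{\{|z|\leq r_j\}}$ to a disc if $y=y'$, and to a teardrop otherwise. The resulting areas converge to the area of $v$, which is positive. Hence that area is at least $\sigma(\iota)$.

(3) Take $r$ as in (E), so small that no other point of $I(\iota,\iota)$ is within distance $r$ of $c$, and that all slices within this distance lie in a Darboux chart where the two sheets are $\R^n$ and $i\R^n$. A strip all of whose slices stay that close has area zero, by (E) and Stokes' theorem. So a non-constant strip with an end at $c$ has a slice at distance exactly $r$, which we translate to $\tau=0$. If the areas of such strips tended to zero, then (1) and Lemma \ref{lem:bubble} would give a constant limit at distance $r$ from $c$. This is impossible.
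\end{proof}

\section{\bf Continuations}

In Sections 3 and 4 we assume the hypotheses of Theorem \ref{thm:main} and write $I:=I(\iota_0,\iota_1)$, a finite set. Fix a finite set $S$ of transverse double points $c$ of $\iota_0$ with $\hbar_c(\iota_0,J_0)>\ell$. By Proposition \ref{pro:hbar}(1) there is $\eta>0$ such that $\ell':=\ell+2\eta$ satisfies
\begin{equation}\label{eq:gap}
\ell'<\hbar(\iota_s,J_s)\quad(s\in[0,1]),\qquad\ell'<\hbar_c(\iota_0,J_0)\quad(c\in S).
\end{equation}
Put
\[
a_+:=\eta+\int_0^1\max_Lh_s\,ds,\qquad a_-:=\eta-\int_0^1\min_Lh_s\,ds,
\]
so that $a_++a_-=\ell'$.

A {\it datum} is a pair $(\rho,G)$ of smooth functions. Here $\rho:\R\to[0,1]$ equals $0$ or $1$ near each end, and $G:Z\times M\to\R$ has compact support in $Z\times K$. Put $\nu(G):=\int_Z\max_M|\partial_\tau G|\,d\tau dt$. A {\it solution} is a pair of smooth maps $u:Z\to M$, $\bar u:\partial Z\to L$ of finite energy with
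\begin{equation}\label{eq:cr}
\partial_\tau u+J_{t\rho(\tau)}(u)\bigl(\partial_tu-X_G(u)\bigr)=0,
\end{equation}
\begin{equation}\label{eq:bc}
u(\tau,0)=\iota_0(\bar u(\tau,0)),\qquad u(\tau,1)=\iota_{\rho(\tau)}(\bar u(\tau,1)),
\end{equation}
each of whose ends is of one of the following kinds:
\begin{itemize}
\item $\rho=1$ there, and the slices converge to a point of $I$;
\item $\rho=0$ there, and the slices converge to a point of $S$;
\item $\rho=0$ there, and the end is {\it closed}: both $u$ and $\bar u$ extend smoothly over $\zeta=0$, in the coordinate $\zeta\in\HH$ given by $e^{\pi(\tau+it)}$ on the left and by $-e^{-\pi(\tau+it)}$ on the right.
\end{itemize}
We usually omit $\bar u$ from the notation. For any map satisfying \eqref{eq:bc} and having such ends, define
\[
\cA(u):=\int_Zu^*\omega-\int_\R\rho'(\tau)\,h_{\rho(\tau)}(\bar u(\tau,1))\,d\tau.
\]

\begin{lem}\label{lem:energy}
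$\cA$ is invariant under homotopies of $(u,\bar u,\rho)$ that preserve \eqref{eq:bc} and the ends, and change $\rho$ only on a compact set. Every solution satisfies
\[
0\leq E(u)\leq\cA(u)+\int_\R\rho'(\tau)\,h_{\rho(\tau)}(\bar u(\tau,1))\,d\tau+\nu(G).
\]
\end{lem}

\begin{proof}
The map $F(s,y):=\iota_s(y)$ satisfies $F^*\omega=-d(h\,ds)$. The upper boundary of $u$ is $F\circ\beta$, where $\beta(\tau):=(\rho(\tau),\bar u(\tau,1))$, and the lower boundary lies on $\iota_0$. The upper edge of $Z$ is oriented by decreasing $\tau$. By Stokes' theorem, the variation of $\int u^*\omega$ is therefore
\[
-\int F^*\omega(\delta\beta,\beta')\,d\tau=\delta\int\beta^*(h\,ds),
\]
which proves the invariance. For a solution,
\[
E(u)=\int_Z\omega(\partial_\tau u,\partial_tu-X_G)\,d\tau dt=\int_Zu^*\omega-\int_Z(\partial_\tau G)(\tau,t,u)\,d\tau dt,
\]
and the inequality follows.
\end{proof}

The local theory of these equations is the usual one. Indeed, given a solution, attach to each $z\in\partial Z$ the image of a small ball around $\bar u(z)$ under the immersion prescribed at $z$. This is a smoothly moving family of embedded Lagrangian discs, and the pairs close to $(u,\bar u)$ are exactly the nearby maps with boundary on this family. So the Fredholm theory, index formula and gluing theorem for moving boundary conditions \cite{fl1}, \cite{se} apply unchanged.

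Solutions for $\rho\equiv1$, $G=0$ are called {\it Floer strips}. For a generic path $\{J_s\}$ with the given end points, all Floer strips are regular, that is, have surjective linearization (\cite{fhs}; for immersions see \cite[Theorem 3.1]{ak2}). The proof perturbs $J_t$ near suitable interior points of the strips, which are dense, so the perturbation can be supported in $K$. By Proposition \ref{pro:hbar}(1), a small such perturbation preserves \eqref{eq:gap}, and we assume it made. Every non-constant Floer strip then has index at least $1$.

\begin{pro}\label{pro:compact}
Let $u_k$ be solutions with $E(u_k)\leq\ell'$, for data $(\rho_k,G_k)$ whose derivatives of each order are bounded uniformly in $k$.
\begin{itemize}
\item[(1)] Every sequence of $\tau$-translates of the $u_k$ has a subsequence converging in $C^\infty_{\rm loc}$.
\item[(2)] Suppose that $\rho_k$ and $G_k$ vanish for $\tau\leq\tau_0$, and that the left ends are all closed or all equal to the same $c\in S$. Then a subsequence converges up to the left end: smoothly in $\zeta$ in the first case, and with uniform exponential decay in the second. The same holds on the right.
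\end{itemize}
This does not use the transversality of $\iota_0$ and $\iota_1$.
\end{pro}

\begin{proof}
The images lie in a fixed compact set, as noted after Lemma \ref{lem:short}. At each point of $Z$ the almost complex structure is some $J_s$, and at a boundary point it is paired with $\iota_s$ for the same $s$. So \eqref{eq:gap} excludes Lemma \ref{lem:bubble}(2), and Lemma \ref{lem:bubble}(1) proves (1). The same argument in the coordinate $\zeta$ handles closed ends.

For an end at $c$, take $r$ as in (E). If the slices of all $u_k$ are within distance $r$ of $c$ on a common half-line, then (E) gives the claim. Otherwise, along a subsequence, the first time $\tau_k$ at which the distance equals $r$ tends to $-\infty$. By (1), the translates by $\tau_k$ subconverge to a strip for $(\iota_0,J_0)$ of area at most $\ell'$. This strip converges to $c$ on the left by (E), and its slice at $0$ is at distance $r$ from $c$. It is thus non-constant, contradicting \eqref{eq:gap}.
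\end{proof}

The only remaining loss of compactness is Floer's breaking where $\rho=1$ \cite{fl1}, \cite{fl2}: a finite chain of non-constant Floer strips may split off. For large $k$, the index of $u_k$ and the number $\cA(u_k)$ are then the sums of those of the pieces.

By Thom's theorem \cite{th}, there are smooth maps $f_i:P_i\to L$ and $g_i:Q_i\to L$ from closed manifolds, $1\leq i\leq b(L)$, representing bases of $H_*(L;\Z_2)$ that are dual under the intersection pairing. We take each $f_i$ transverse to each $g_j$. Put
\[
B:=\{1,\dots,b(L)\}\sqcup S.
\]
An end has {\it type} $c\in S$ if it converges to $c$. A left end of {\it type} $i$ is a closed end together with a point of $P_i$ that $f_i$ maps to the value of $\bar u$ at $\zeta=0$. A right end of type $i$ is defined likewise with $g_i$. The {\it dimension} of a solution with such ends is its index, minus $n-\dim P_i$ or $n-\dim Q_i$ for each closed end. Regularity now includes transversality of these point constraints.

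Fix a non-decreasing $\rho_+$ that equals $0$ for $\tau\leq-1$ and $1$ for $\tau\geq1$, and put $\rho_-(\tau):=\rho_+(-\tau)$. Choose $G_\pm$ supported in $\{|\tau|<1\}$ with $\nu(G_\pm)<\eta$. For $\alpha\in B$ and $x\in I$, let $\cM_+(\alpha,x)$ be the set of solutions for $(\rho_+,G_+)$ with left end of type $\alpha$ and right end $x$. Let $\cM_-(x,\alpha)$ be the set of solutions for $(\rho_-,G_-)$ with left end $x$ and right end of type $\alpha$. A superscript $0$ denotes the solutions of dimension zero. Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:pm}
0\leq E(u)\leq\cA(u)+a_\pm\qquad(u\in\cM_\pm).
\end{equation}

\begin{thm}\label{thm:finite}
For generic $G_\pm$, all elements of $\cM_\pm$ are regular, and only finitely many $u\in\cM^0_\pm$ satisfy $\cA(u)\leq a_\mp$.
\end{thm}

\begin{proof}
Every solution, constant or not, maps a non-empty open subset of $\{|\tau|<1\}$ into the interior of $K$. There $X_G$ can be varied in any direction near any point. So an element of the cokernel of the universal linearized operator vanishes on an open set, and is zero by unique continuation. The Sard--Smale theorem gives the first claim.

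If $\cA(u)\leq a_\mp$, then $E(u)\leq\ell'$ by \eqref{eq:pm}. So a sequence of such elements of $\cM^0_\pm$ subconverges to an element of $\cM_\pm$ together with a chain of Floer strips. The former has non-negative dimension and each strip has positive index, so the chain is empty. The set in question is thus compact, and it is discrete by regularity.
\end{proof}

Let $\Lambda$ be the ring of finite sums $\sum T^{a}$ with $a\in\R$ and coefficients in $\Z_2$. It is an integral domain. We define the {\it continuations} $\Phi_+:\Lambda^B\to\Lambda^I$ and $\Phi_-:\Lambda^I\to\Lambda^B$ by
\[
\Phi_+(\alpha):=\sum_{x\in I}\ \sum_{\substack{u\in\cM^0_+(\alpha,x)\\ \cA(u)\leq a_-}}T^{\cA(u)}x,\qquad
\Phi_-(x):=\sum_{\beta\in B}\ \sum_{\substack{u\in\cM^0_-(x,\beta)\\ \cA(u)\leq a_+}}T^{\cA(u)}\beta.
\]

\section{\bf Homotopies of continuations}

For $R\geq2$, let $(\rho_R,G_R)$ be the datum that equals $(\rho_+,G_+)$ translated by $-R$ on $\{\tau\leq0\}$, and $(\rho_-,G_-)$ translated by $R$ on $\{\tau\geq0\}$. For $\theta\in[0,1]$, the function $\theta\rho_R$ increases from $0$ to $\theta$ and then decreases to $0$. Lemma \ref{lem:energy} therefore shows that every solution for $(\theta\rho_R,G)$ satisfies
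\begin{equation}\label{eq:R}
0\leq E(u)\leq\cA(u)+\ell+\nu(G).
\end{equation}

Fix $\alpha,\beta\in B$ and $a\leq0$. Let $\cM^0(\rho,G)$ be the set of solutions for $(\rho,G)$ of dimension zero with $\cA=a$, left end of type $\alpha$ and right end of type $\beta$.

\begin{thm}\label{thm:glue}
For large $R$, the set $\cM^0(\rho_R,G_R)$ is finite and regular, and its cardinality modulo $2$ is the coefficient of $T^a\beta$ in $\Phi_-\Phi_+(\alpha)$.
\end{thm}

\begin{proof}
Consider the pairs $(u_+,u_-)\in\bigcup_x\cM^0_+(\alpha,x)\times\cM^0_-(x,\beta)$ with $\cA(u_+)+\cA(u_-)=a$. By \eqref{eq:pm}, $\cA(u_\mp)\geq-a_\mp$, and hence $\cA(u_\pm)\leq a+a_\mp\leq a_\mp$. So there are finitely many such pairs, and the coefficient in question counts all of them. By the gluing theorem, for large $R$ there is exactly one element of $\cM^0(\rho_R,G_R)$ near each pair, and it is regular.

Conversely, let $u_k\in\cM^0(\rho_{R_k},G_{R_k})$ with $R_k\to\infty$. By \eqref{eq:R}, $E(u_k)\leq\ell'$. By Proposition \ref{pro:compact}, a subsequence converges to an element $u_+$ of $\cM_+$, a chain of Floer strips, and an element $u_-$ of $\cM_-$. The dimensions of $u_\pm$ and the indices of the strips add up to zero. So the chain is empty and $(u_+,u_-)$ is one of our pairs. Hence there are no further solutions for large $R$.
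\end{proof}

\begin{thm}\label{thm:cob}
For large $R$, the cardinality of $\cM^0(\rho_R,G_R)$ is odd if and only if $a=0$ and $\alpha=\beta$.
\end{thm}

\begin{proof}
First consider the datum $(0,0)$. A solution is then $J_0$-holomorphic of area $a\leq0$. So $a=0$, the map $u$ is constant, and $\bar u$ is constant on each edge because $\iota_0$ is an immersion. The two ends therefore define the same point of $L\times L$. There are two possibilities.
\begin{itemize}
\item $\alpha=\beta\in S$. There is one solution, the constant strip at this transverse point, and it is regular of index zero.
\item Both ends are closed, of types $i$ and $j$. Constant discs are regular and are parametrized by $L$. The solutions of dimension zero are the points of the transverse fibre product of $f_i$ and $g_j$ when $\dim P_i+\dim Q_j=n$, and there are none otherwise. Their number is $\delta_{ij}$ modulo $2$.
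\end{itemize}
Thus $\cM^0(0,0)$ is regular and has the asserted parity.

Now fix a large $R$. Choose a path $G^\theta$ from $G^0=0$ to $G^1=G_R$, with a common compact support and $\nu(G^\theta)<2\eta$; any small perturbation of $\theta G_R$ with the same end points will do. For a generic choice, the argument of Theorem \ref{thm:finite} and the invariance of $\cA$ show that
\[
\{(\theta,u):\theta\in[0,1],\ u\in\cM^0(\theta\rho_R,G^\theta)\}
\]
is a one-manifold with boundary $\cM^0(0,0)\sqcup\cM^0(\rho_R,G_R)$. By \eqref{eq:R} the energies are at most $\ell'$. Since $\theta\rho_R$ vanishes near both ends, Proposition \ref{pro:compact} shows that this manifold is compact. So it has an even number of boundary points.
\end{proof}

\begin{cor}\label{cor:inj}
$\Phi_+$ is injective.
\end{cor}

\begin{proof}
By Theorems \ref{thm:glue} and \ref{thm:cob}, the matrix $\Phi_-\Phi_+-{\rm id}$ involves only positive powers of $T$. So $\det(\Phi_-\Phi_+)$ has constant term $1$, and is non-zero.
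\end{proof}

\section{\bf The proofs of Theorems \ref{thm:main} and \ref{thm:cup}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to the field of fractions of $\Lambda$, Corollary \ref{cor:inj} gives $\sharp I\geq\sharp B=b(L)+\sharp S$. As $S$ was any finite subset of the set in \eqref{eq:main1}, that inequality follows.

Let $L$ be oriented and $n$ even, and take $S=\emptyset$. For $x=(y,y')\in I$, let $\epsilon(x)$ be the sign of $\det\bigl(\omega(\iota_{0*}e_i,\iota_{1*}e'_j)\bigr)$, where $(e_i)$ and $(e'_j)$ are positive bases of $T_yL$ and $T_{y'}L$. This is $(-1)^{n/2}$ times the local intersection number. So the numbers $N_\pm$ of points with $\epsilon=\pm1$ satisfy
\[
N_+-N_-=(-1)^{n/2}\,\iota_{0*}[L]\cdot\iota_{0*}[L].
\]

Let $u\in\cM_+(i,x)$. Its domain is a disc with one boundary puncture. In a trivialization of $u^*TM$, the boundary condition is a path of oriented Lagrangian planes between $\iota_{0*}T_yL$ and $\iota_{1*}T_{y'}L$. Choose a compatible linear complex structure $j$ exchanging these two planes, and close up the path by a quarter turn $e^{\pm j\pi t/2}$. By the index formula \cite[Section 11]{se}, the index of $u$ is congruent modulo $n$ to the Maslov index of this loop. The latter is even exactly when the loop preserves orientation. As $n$ is even, this happens exactly when $\epsilon(x)=1$, for either direction of the turn.

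If $u$ has dimension zero, its index is $n-\dim P_i$, and therefore $\epsilon(x)=(-1)^{\dim P_i}$. So the injective map $\Phi_+$ sends even classes into the span of the positive points, and odd classes into the span of the negative points. With $b_+$ and $b_-$ the sums of the even and the odd $\Z_2$-Betti numbers, this gives $N_\pm\geq b_\pm$. Hence
\[
\sharp I-b(L)=(N_+-b_+)+(N_--b_-)\geq|N_+-N_--\chi(L)|,
\]
which is \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cup}]
We use the marked-point argument going back to Hofer \cite{ho}; see also \cite{liu}. We may assume that $I$ is finite and, after passing to a component, that $L$ is connected. Take $S=\emptyset$ and $\eta$ as in \eqref{eq:gap}, and put $m:={\rm cl}(L)$.

A non-zero product of $m$ homogeneous classes of positive degree is the top class, by maximality and Poincar\'e duality. Represent the duals of the factors by maps $f_i:P_i\to L$ from closed manifolds of dimension less than $n$, in general position. Their fibre product has an odd number of points. We may also assume that no $f_i(P_i)$ contains the first component of a point of $I$.

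Put $\tau_i:=(2i-m-1)R/(m+1)$ for $1\leq i\leq m$. We claim that for each $R$ there is a solution $u_R$ for $(\rho_R,0)$ with both ends closed, $\cA(u_R)=0$, and $\bar u_R(\tau_i,0)\in f_i(P_i)$ for all $i$. For the datum $(0,0)$, the solutions with these constraints are constant, regular, and odd in number. If the claim failed, we could repeat the proof of Theorem \ref{thm:cob} with a generic small path $G^\theta$ vanishing at $\theta=0$ and $\theta=1$. This would give a compact one-manifold with an odd number of boundary points, which is absurd.

By \eqref{eq:R}, $E(u_R)\leq\ell$. Along a sequence $R\to\infty$, the translates of $u_R$ by $\tau_i$ converge to finite-energy maps $v_i$ satisfying \eqref{eq:cr} and \eqref{eq:bc} with $\rho\equiv1$ and $G=0$. Each $v_i$ is non-constant, because $\bar v_i(0,0)\in f_i(P_i)$. Translates of $v_i$ going to either end subconverge to constants, by Lemma \ref{lem:bubble} and \eqref{eq:gap}. As $I$ is finite, $v_i$ has limits $x_i^\pm\in I$ at $\pm\infty$.

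We show that $x_1^-,\dots,x_m^-,x_m^+$ are distinct. Suppose that two of them equal $x$. Then there is $e_0>0$ with the following property. For every $\varepsilon>0$ there are $R$ and $\tau'<\tau''$ in the region $\rho_R=1$ such that:
\begin{itemize}
\item the slices of $u_R$ at $\tau'$ and $\tau''$ are $\varepsilon$-close to $x$ in $C^1$;
\item the area of $u_R$ between them lies in $[e_0,\ell]$.
\end{itemize}
Indeed, the part in between can be taken to approximate most of some $v_i$. Cut $u_R$ at $\tau'$, respectively $\tau''$, and complete the left part to a map that is constant at $x$ near $+\infty$. The resulting maps $u'$ and $u''$ satisfy
\[
e_0-O(\varepsilon)\leq\cA(u'')-\cA(u')\leq\ell+O(\varepsilon).
\]
Concatenate $u''$ with the mirror image $u'(-\tau,t)$. This gives a map with two closed ends on which $\cA$ equals $\cA(u'')-\cA(u')$. Shrink its function $\rho$ to $0$, keeping the boundary lift fixed and extending the homotopy of boundary values to the interior. By Lemma \ref{lem:energy} we obtain a disc of $\iota_0$ of area $\cA(u'')-\cA(u')$. For small $\varepsilon$ this contradicts $\ell<\Sigma(\iota_0)$.
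\end{proof}

\section{\bf The proof of Theorem \ref{thm:curv}}

The first step adapts the cut locus proof of the Pestov--Ionin theorem (\cite{pi}, \cite{ht}) to a curved half-plane. Geodesic curvature is signed so that the boundary of the unit disc has curvature $1$.

\begin{lem}\label{lem:pi}
Let $\HH$ carry a smooth complete metric with Gauss curvature $\mathcal K\leq0$, whose boundary has geodesic curvature at most $k>0$. Then the distance $d$ from the boundary satisfies $\sup d\geq1/k$.
\end{lem}

\begin{proof}
Suppose that $d\leq r<1/k$. For $p\in\R$, let $\gamma_p$ be the unit speed geodesic leaving $p$ along the inner normal, and let $t(p)\in(0,r]$ be the last time at which $d(\gamma_p(t))=t$. Call $\gamma_p|_{[0,t(p)]}$ the {\it segment} of $p$. By completeness, every point lies on a segment. Two different segments can meet only at their far ends, since otherwise a broken geodesic would minimize the distance to the boundary.

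The normal Jacobi field along $\gamma_p$ satisfies $f''=-\mathcal Kf$, $f(0)=1$ and $f'(0)\geq-k$. So $f(t)\geq1-kt>0$ on the segment. Consequently:
\begin{itemize}
\item[($*$)] the map $(p,t)\mapsto\gamma_p(t)$ is injective near each $(p,t)$ with $t\leq t(p)$.
\end{itemize}

Call $p\neq q$ {\it partners} if their segments have the same far end. The two segments then form an embedded arc from $p$ to $q$. Every $p$ has a partner. To see this, take shortest paths from $\gamma_p(t)$ to the boundary with $t\downarrow t(p)$, and pass to a limit. By ($*$), the foot of the limit is not $p$.

If $p<q$ are partners and $p<p'<q$, then $p'$ has a partner in $[p,q]$. Indeed, suppose that a partner $q'$ of $p'$ lies outside $[p,q]$. By the Jordan curve theorem, the arc from $p'$ to $q'$ meets the arc from $p$ to $q$. The meeting point is the far end of all four segments, so $p$ is a partner of $p'$.

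Taking $p'$ to be the midpoint and iterating, we obtain partners $p_j,q_j$ that converge to a single point $p_\infty$. Along a subsequence, $t(p_j)=t(q_j)$ converges to some $t_\infty$, and $t_\infty\leq t(p_\infty)$ by continuity of $d$. This contradicts ($*$) at $(p_\infty,t_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
By Corollary \ref{cor:ham}, only the second inequality needs proof. For a non-constant holomorphic curve $v$, put $\lambda:=|\partial_\tau v|$, using the K\"ahler metric. The area of $v$ is $\int\lambda^2$, and the interior zeros of $\lambda$ are isolated. Away from them, the Gauss curvature $-\lambda^{-2}\Delta\log\lambda$ of the induced metric is at most the holomorphic sectional curvature. So $\log\lambda$ is subharmonic. This excludes spheres, for which $\lambda\to0$ at infinity in $\C$.

Let $v$ be a non-constant half-plane. Along $\R$, the vector $\partial_tv=J\partial_\tau v$ is normal to the immersion, so
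\begin{equation}\label{eq:neumann}
-\tfrac12\partial_t\lambda^2=-\langle\nabla_\tau(J\partial_\tau v),\partial_\tau v\rangle=\langle\mathrm{II}(\partial_\tau\bar v,\partial_\tau\bar v),J\partial_\tau v\rangle\leq\kappa\lambda^3.
\end{equation}
The metric $\lambda^2|dz|^2$ is incomplete and may degenerate. We correct both defects by adding a thin metric with a strip-like end.

The function $\lambda$ does not vanish identically on $\R$, for otherwise $v$ would be constant by Schwarz reflection. Choose a smooth $\psi\geq0$ on $\R$ of integral $1$, with compact support on which $\lambda>0$. Define $\mu>0$ by
\[
\log\mu(z):=-\int_\R\psi(x)\log|z-x|\,dx.
\]
Then $\log\mu$ is smooth on $\HH$ and harmonic, $\partial_t\log\mu=-\pi\psi$ on $\R$, and $|z|\mu(z)\to1$ at infinity. For $\varepsilon>0$ put
\[
\lambda_\varepsilon^2:=\lambda^2+\varepsilon^2\mu^2,\qquad g_\varepsilon:=\lambda_\varepsilon^2|dz|^2.
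\]
The metric $g_\varepsilon$ is smooth and complete. The function $(a,b)\mapsto\log(e^a+e^b)$ is convex and increasing in each variable, so $\log\lambda_\varepsilon$ is subharmonic where $\lambda>0$, and everywhere by continuity. Thus $g_\varepsilon$ has non-positive curvature. Fix $k>\kappa$. Since $\lambda$ is bounded below on the support of $\psi$, \eqref{eq:neumann} gives, for small $\varepsilon$,
\[
-\tfrac12\partial_t\lambda_\varepsilon^2\leq\kappa\lambda^3+\pi\varepsilon^2\psi\mu^2\leq k\lambda_\varepsilon^3\qquad\mbox{on }\R.
\]
This says that the boundary has geodesic curvature at most $k$.

Fix $0<\delta<r<1/k$, and take $r_j$ as in Lemma \ref{lem:short}. Choose $j_0$ so that $v(\Gamma_{r_j})$ has length less than $\delta$ for $j\geq j_0$. The $\mu$-lengths of the $\Gamma_{r_j}$ are bounded. So for small $\varepsilon$, all $\Gamma_{r_j}$ with $j\geq j_0$ have $g_\varepsilon$-length less than $2\delta$, and $d<\delta$ on them. These half-circles cut $\HH$ into a half-disc and half-annuli whose radii have ratio at most $4$. On each piece $\int\mu^2\leq C$, with $C$ independent of $\varepsilon$ and of the piece.

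By Lemma \ref{lem:pi} there is a point $z_0$ with $d(z_0)>r$. On the $g_\varepsilon$-ball of radius $r-\delta$ about $z_0$ we have $d>\delta$, so this ball lies in the interior of a single piece. The exponential map at $z_0$ does not decrease area, because the curvature is non-positive. It is also injective on the tangent disc of radius $r-\delta$. Otherwise we would find an embedded geodesic monogon or bigon in $\HH$, which the Gauss--Bonnet formula forbids. Therefore
\[
\pi(r-\delta)^2\leq\int_\HH\lambda^2+C\varepsilon^2.
\]
Letting $\varepsilon\to0$, and then $\delta\to0$, $r\to1/k$ and $k\to\kappa$, we conclude that the area of $v$ is at least $\pi/\kappa^2$.
\end{proof}

\section{\bf The proof of Proposition \ref{pro:whitney}}

Write $z=q+ip$. Then $w^*(p\cdot dq)=-d(y^3/3)$, and the only double points of $w$ are the two orderings of the poles $(0,\pm1)$. They are transverse. By Stokes' theorem, discs have area $0$ and teardrops have area $\pm2/3$. Truncating a strip along short slices shows that its area lies in $\frac23\Z$. Hence $\sigma(w)=2/3$, and $\hbar$ and both numbers $\hbar_c$ are at least $2/3$. Corollary \ref{cor:ham} gives $e(w(S^n))\geq2/3$, and at least $2+2$ intersections in the transverse case when $\|H\|<2/3$.

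The translation by $i\varepsilon e_1$ agrees near the sphere with a Hamiltonian diffeomorphism of norm $O(\varepsilon)$. The equation $w(x,y)=w(x',y')+i\varepsilon e_1$ amounts to $x'=x$, $y'=-y$ and $2yx=\varepsilon e_1$. For $0<\varepsilon<1$ it has four solutions. They are transverse, because the differential of $x\mapsto2yx$ has the non-zero eigenvalues $2y$ and $2(y^2-x_1^2)/y$ there.

It remains to prove that $e(w(S^n))\leq2/3$. We squeeze the sphere into a cylinder, in the manner familiar from the description of the Chekanov torus in \cite{ep}. For a positive function $\varrho$ on $(-\theta_0,\theta_0)$, where $\theta_0<\pi/2$, put
\[
W_\varrho:=\{0\}\cup\left\{\sqrt{\varrho(\theta)}\,e^{i\theta}\xi:|\theta|<\theta_0,\ \xi\in S^{n-1}\subset\R^n\right\}.
\]
The linear symplectic map $(q,p)\mapsto(q/a,ap)$ sends $w(S^n)$ to $W_{\varrho_0}$. Here $\theta_0=\arctan a^2$, and $\sqrt{\varrho_0(\theta)}\,e^{i\theta}$ parametrizes the lobe $\sqrt{1-y^2}\,(a^{-1}+iay)$. This lobe encloses area $2/3$, so $\int\varrho_0\,d\theta=4/3$. Also $\varrho_0\to0$ at $\pm\theta_0$. Given $\varepsilon>0$, we can therefore choose a smooth $\varrho_1>0$ that has the same integral, equals $\varrho_0$ near $\pm\theta_0$, and satisfies $\varrho_1<\frac{2}{3\theta_0}+\varepsilon$.

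Let $g$ be the compactly supported function on $(-\theta_0,\theta_0)$ with $2g'=\varrho_1-\varrho_0$, extended by zero. On the set where $\sum z_j^2\notin(-\infty,0]$, consider the Hamiltonian $g\bigl(\frac12\arg\sum z_j^2\bigr)$. It is $O(n)$-invariant, so its flow preserves each line $\C\xi$, which is the fixed set of the stabilizer of $\xi$. On this line the flow preserves $\theta$ and increases $|z|^2$ at the rate $2g'(\theta)$. The points of $W_{\varrho_0}$ that move stay in a compact subset of the domain of the Hamiltonian. After a cut-off, we obtain a Hamiltonian diffeomorphism taking $W_{\varrho_0}$ to $W_{\varrho_1}$.

As $n\geq2$, the function $z_+:=(z_1+iz_2)/\sqrt2$ is one of a system of unitary coordinates. On $W_{\varrho_1}$ we have
\[
\pi|z_+|^2=\frac\pi2\,\varrho_1(\theta)(\xi_1^2+\xi_2^2)<\frac{\pi}{3\theta_0}+\frac{\pi\varepsilon}{2}.
\]
A compact subset of the cylinder $\{\pi|z_+|^2<A\}$ has displacement energy at most $A$ \cite{hz}, and $e$ is invariant under symplectomorphisms of $\C^n$. Letting $\varepsilon\to0$ and $a\to\infty$, so that $\theta_0\to\pi/2$, we obtain $e(w(S^n))\leq2/3$. \qed

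\begin{thebibliography}{99}
\bibitem{ak1} M. Akaho, Intersection theory for Lagrangian immersions. Math. Res. Lett. 12 (2005), 543--550.
\bibitem{ak2} M. Akaho, Symplectic displacement energy for exact Lagrangian immersions. arXiv:1505.06560.
\bibitem{aj} M. Akaho and D. Joyce, Immersed Lagrangian Floer theory. J. Differential Geom. 86 (2010), 381--500.
\bibitem{al} P. Albers, A Lagrangian Piunikhin--Salamon--Schwarz morphism and two comparison homomorphisms in Floer homology. Int. Math. Res. Not. 2008, no. 4.
\bibitem{ai} T. Asano and Y. Ike, Sheaf quantization and intersection of rational Lagrangian immersions. arXiv:2005.05088.
\bibitem{ch1} Yu. V. Chekanov, Hofer's symplectic energy and Lagrangian intersections. Contact and symplectic geometry (Cambridge, 1994), 296--306, Cambridge Univ. Press, 1996.
\bibitem{ch2} Yu. V. Chekanov, Lagrangian intersections, symplectic energy, and areas of holomorphic curves. Duke Math. J. 95 (1998), 213--226.
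\bibitem{cgg} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, Topological entropy of Hamiltonian diffeomorphisms: a persistence homology and Floer theory perspective. arXiv:2111.03983.
\bibitem{drs} G. Dimitroglou Rizell and M. G. Sullivan, The persistence of the Chekanov--Eliashberg algebra. arXiv:1810.10473.
\bibitem{ep} Y. Eliashberg and L. Polterovich, The problem of Lagrangian knots in four-manifolds. Geometric topology (Athens, GA, 1993), 313--327, Amer. Math. Soc., 1997.
\bibitem{fl1} A. Floer, Morse theory for Lagrangian intersections. J. Differential Geom. 28 (1988), 513--547.
\bibitem{fl2} A. Floer, The unregularized gradient flow of the symplectic action. Comm. Pure Appl. Math. 41 (1988), 775--813.
\bibitem{fhs} A. Floer, H. Hofer and D. Salamon, Transversality in elliptic Morse theory for the symplectic action. Duke Math. J. 80 (1995), 251--292.
\bibitem{fooo} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Displacement of polydisks and Lagrangian Floer theory. J. Symplectic Geom. 11 (2013), 231--268.
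\bibitem{ho} H. Hofer, Lusternik--Schnirelman-theory for Lagrangian intersections. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 465--499.
\bibitem{hz} H. Hofer and E. Zehnder, Symplectic invariants and Hamiltonian dynamics. Birkh\"auser, 1994.
\bibitem{ht} R. Howard and A. Treibergs, A reverse isoperimetric inequality, stability and extremal theorems for plane curves with bounded curvature. Rocky Mountain J. Math. 25 (1995), 635--684.
\bibitem{ks} A. Kislev and E. Shelukhin, Bounds on spectral norms and barcodes. arXiv:1810.09865.
\bibitem{liu} C.-G. Liu, Cup-length estimate for Lagrangian intersections. J. Differential Equations 209 (2005), 57--76.
\bibitem{ms} D. McDuff and D. Salamon, $J$-holomorphic curves and symplectic topology. Second edition, Amer. Math. Soc., 2012.
\bibitem{oh} Y.-G. Oh, Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings. Math. Res. Lett. 4 (1997), 895--905.
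\bibitem{pi} G. Pestov and V. Ionin, On the largest possible circle imbedded in a given closed curve. Dokl. Akad. Nauk SSSR 127 (1959), 1170--1172.
\bibitem{po} L. Polterovich, Symplectic displacement energy for Lagrangian submanifolds. Ergodic Theory Dynam. Systems 13 (1993), 357--367.
\bibitem{rs} J. Robbin and D. Salamon, Asymptotic behaviour of holomorphic strips. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 573--612.
\bibitem{se} P. Seidel, Fukaya categories and Picard--Lefschetz theory. European Math. Soc., 2008.
\bibitem{sik} J.-C. Sikorav, Some properties of holomorphic curves in almost complex manifolds. Holomorphic curves in symplectic geometry, 165--189, Progr. Math. 117, Birkh\"auser, 1994.
\bibitem{th} R. Thom, Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables. Comment. Math. Helv. 28 (1954), 17--86.
\end{thebibliography}

\end{document}
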